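\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\rd{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Time-fractional $p$-Laplace systems]{Calder\'on--Zygmund estimates and optimal initial values for time-fractional $p$-Laplace systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global $L_q$ gradient estimates for the $p$-Laplace system with a Caputo time derivative of order $\alpha\in(0,1]$. They hold for all $1<p\le q<\infty$, with a coefficient that is measurable in time and has small mean oscillation in space. We also find the exact space of initial values: for $\alpha q>p-1$ it is the Besov space $\dot B^{1-2/(\alpha r)}_{r,r}$, where $r=q-(p-2)/\alpha$. The proof needs no Lipschitz estimate, and the restriction $p>2d/(d+2)$ of the classical theory does not appear.
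\end{abstract}

\maketitle

\section{Introduction}

We study the integrability of the gradient in the initial value problem
\begin{equation}\label{main}
\begin{cases}
\partial_t^\alpha u-\Div\big(a(t,x)|Du|^{p-2}Du\big)=\Div G&\text{in } (0,T)\times\bR^d,\\
u(0,\cdot)=u_0&\text{on }\bR^d.
\end{cases}
\end{equation}
The unknown takes values in $\bR^n$, $1<p<\infty$, and
\[
\partial_t^\alpha u=\partial_tI^{1-\alpha}(u-u_0),\qquad
I^\alpha f(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-t')^{\alpha-1}f(t')\rd t'.
\]
We allow $0<\alpha\le1$, with $I^0$ the identity. The question is for which $G$ and $u_0$ one has $Du\in L_q$.

For $p=2$ the answer is known. Dong and Kim \cite{DK19,DK20,DK21} proved $L_q$ estimates for linear time-fractional equations whose coefficients are merely measurable in time; see \cite{CR} for recent results in Zygmund spaces. Kim and Woo \cite{KW} proved trace and extension theorems for the corresponding solution spaces. In the unweighted divergence case their space of initial values is $B^{1-2/(\alpha q)}_{q,q}$, provided $\alpha q>1$. More general trace theorems are in \cite{ALV,CLSW}.

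For $p\ne2$ and $\alpha=1$, gradient estimates belong to nonlinear Calder\'on--Zygmund theory, which began in the elliptic case with \cite{Iw,DM}. Kinnunen and Lewis \cite{KL} obtained a small gain of integrability, and Acerbi and Mingione \cite{AM} reached every $q\ge p$. Global versions on bounded domains are in \cite{Bo,BOR}. All these parabolic results assume $p>2d/(d+2)$. For $p\neq2$ and $\alpha<1$, the literature provides existence \cite{Ak,LRS}, boundedness \cite{VZ10} and decay \cite{VZ15} of solutions. The De Giorgi--Nash theorem of \cite{Za} concerns uniformly parabolic equations. We know of no earlier Calder\'on--Zygmund estimate in this case.

We treat all $\alpha\in(0,1]$ and $p\in(1,\infty)$. If $u_0=0$, then
\[
\int_0^T\!\!\int_{\bR^d}|Du|^q\le N\int_0^T\!\!\int_{\bR^d}|G|^{q/(p-1)}\qquad\text{for every }q\ge p,
\]
with $N$ independent of $T$. For nonzero initial values, a special case of our results is the following. If $a=1$, $G=0$, $u_0\in L_2$, $q\ge p$ and $\alpha q>p-1$, then
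\begin{equation}\label{special}
\int_0^\infty\!\!\int_{\bR^d}|Du|^q\rd x\rd t\simeq\|u_0\|^r_{\dot B^{1-2/(\alpha r)}_{r,r}},\qquad r=q-\frac{p-2}{\alpha}.
\end{equation}
For $p=2$ this is the homogeneous form of the space in \cite{KW}. For $\alpha=1$ and $q=p$ it reflects the energy identity. To our knowledge, \eqref{special} for $p\ne2$, $q>p$, and the gradient estimate for $p\le2d/(d+2)$, are new even when $\alpha=1$.

The method of \cite{AM} compares $u$ with solutions of the homogeneous system and uses their Lipschitz regularity \cite{DiB}. That regularity is not available here. With memory, the past acts as a source that is no more integrable in $x$ than $Du$ itself. For small $p$, local solutions can be unbounded even without memory. We replace the Lipschitz estimate by a single De Giorgi step for $|Du|$. If the part of $Du$ above a level $\lambda$ has size $\varepsilon$ on a cylinder scaled to $\lambda$, then $\{|Du|>4\lambda\}$ has density $O(\varepsilon^\kappa)$ there, with $\kappa>1$. The ratio of the two levels is fixed, so this superlinear gain is enough for every large $q$. The remaining exponents follow by interpolation.

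Several ingredients come from earlier work. Intrinsic scaling is from \cite{DiB,KL}, and the comparison and level set scheme is from \cite{CP,AM}. The use of the strong maximal function to control memory is from \cite{DK19}, and the differential inequality for $|Du|$ goes back to \cite{Uh}. The interpolation step is a nonlinear Marcinkiewicz argument in the spirit of \cite{Ta}. The exponents in \eqref{special} are those suggested by the method of means \cite{LP} and the interpolation formulas in \cite[\S2.4]{Tr}, although our proof is direct.

Section \ref{sec2} collects inequalities for $\partial_t^\alpha$. The main results are stated in Section \ref{sec3}. The gradient estimate is proved in Section \ref{sec4}, and the results on initial values in Section \ref{sec5}.

We write $\bR^d_T=(0,T)\times\bR^d$ and $p'=p/(p-1)$. The symbol $D$ is the gradient in $x$, and $B_R$ is a ball of radius $R$. Unless we say otherwise, $N$ depends only on $d,n,\alpha,p,q$ and the ellipticity constant $\nu$ below, and $\simeq$ means comparability with such constants. The operators $\Delta_j$, $j\in\bZ$, are the usual Littlewood--Paley operators in $x$. Their symbols are nonnegative, are supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and sum to $1$ for $\xi\neq 0$.

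\section{Inequalities for fractional derivatives in time}\label{sec2}

\subsection{Energy inequalities}
As in \cite[Section 2]{KW}, the equation and the initial condition are expressed together.

\begin{definition}
Let $u_0\in L_2(\bR^d)$ and $H\in L_\ell(\bR^d_T)$ for some $\ell\in(1,\infty)$. We write $\partial_t^\alpha u=\Div H$, $u(0)=u_0$, if
\[
u(t)=u_0+\Div I^\alpha H(t)\quad\text{in }\cS'(\bR^d)\text{ for a.e. }t\in(0,T).
\]
\end{definition}

When $u_0=0$ we extend $u$ and $H$ by zero to all earlier times. The lower limit in $I^\alpha$ can then be taken to be $-\infty$, so that time translations are allowed.

If $\alpha<1$ and $w$ is $C^1$ in time, extended by $w(0)$ to $t<0$, then
\[
\partial_t^\alpha w(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\big(w(t)-w(t-h)\big)\frac{\mathrm dh}{h^{1+\alpha}}.
\]
This gives the well-known inequality
\begin{equation}\label{convex}
\partial_t^\alpha\Phi(w)\le\Phi'(w)\cdot\partial_t^\alpha w
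\end{equation}
for convex $\Phi\in C^1$. For $\alpha=1$ it is an equality.

\begin{lemma}\label{energy}
Let $T<\infty$, $\partial_t^\alpha u=\Div H$ and $u(0)=u_0\in L_2$, with $Du\in L_p(\bR^d_T)$ and $H\in L_{p'}(\bR^d_T)$. Then
\[
\int_{\bR^d_T}H\cdot Du\le \frac{T^{1-\alpha}}{2\Gamma(2-\alpha)}\|u_0\|_{L_2}^2 .
\]
\end{lemma}

\begin{proof}
Let $P=\sum_{|j|\le J}\Delta_j$, $U=Pu$, $U_0=Pu_0$ and $F=\Div PH$. Then $U\in L_p$, because $U$ is a convolution of $Du$ with an integrable kernel. Also $F\in L_{p'}$, and $U=U_0+I^\alpha F$ for a.e. $x$.

Fix such an $x$, and mollify $U-U_0$ in time with a kernel supported in $t>0$. Apply \eqref{convex} with $\Phi=|\cdot|^2/2$, integrate over $(0,T)$, and remove the mollification. This gives
\[
\int_0^TF\cdot U\rd t\ge-\frac{T^{1-\alpha}}{2\Gamma(2-\alpha)}|U_0|^2 .
\]
Now integrate in $x$, use $\int F\cdot U=-\int PH\cdot PDu$, and let $J\to\infty$.
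\end{proof}

\begin{lemma}\label{chain}
Let $T<\infty$, let $w,Dw,H\in L_2(\bR^d_T)$, and let $\partial_t^\alpha w=\Div H$, $w(0)=0$. Let $\Phi\ge0$ be convex, with $\Phi(0)=0$ and $\Phi'$ Lipschitz. Let $\zeta(x)$ be bounded and Lipschitz. Then $y(t)=\int\Phi(w)\zeta^2\rd x$ satisfies
\[
\partial_t^\alpha y\le-\int H\cdot D\big(\zeta^2\Phi'(w)\big)\rd x
\]
in distributions on $(-\infty,T)$, with equality if $\alpha=1$.
\end{lemma}

\begin{proof}
Mollify in $x$, and in $t$ as above, and apply \eqref{convex}. As the mollification is removed, $y$ converges in $L_1$, $H$ converges in $L_2$, and $D(\zeta^2\Phi'(w))$ converges weakly in $L_2$.
\end{proof}

The next lemma measures the influence of the past.

\begin{lemma}\label{scalar}
Let $y\ge0$ be bounded on $(-\infty,t_1)$ and vanish near $-\infty$. If $\alpha=1$, assume also that $y$ is continuous. Let $0<t_1-t_0\le3$, and let $g,k\ge0$ be integrable functions with $\partial_t^\alpha y+g\le k$ in distributions on $(t_0,t_1)$. Then
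\[
\|y\|_{L_{1+\alpha}(t_0,t_1)}+\int_{t_0}^{t_1}g\le N\int_{t_0}^{t_1}k+NY,\qquad Y:=\sup_{h>0}\frac1h\int_{t_0-h}^{t_0}y .
\]
\end{lemma}

\begin{proof}
If $\alpha=1$, integrate and use $y(t_0)\le Y$. Let $\alpha<1$ and $y_+=y1_{t>t_0}$. On $(t_0,t_1)$ we have $\partial_t^\alpha y_++g\le k+k_0$, where
\[
k_0(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_{-\infty}^{t_0}\frac{y(t')\rd t'}{(t-t')^{1+\alpha}}\le NY(t-t_0)^{-\alpha}.
\]
The function $I^{1-\alpha}y_+$ is continuous and vanishes for $t\le t_0$. So the inequality holds on $(-\infty,t_1)$ once $g,k,k_0$ are set to zero for $t<t_0$. Applying $I^1$ bounds $\int g$. Applying $I^\alpha$ gives $y_+\le I^\alpha(k+k_0)$. Since $t^{\alpha-1}\in L_{1+\alpha}(0,3)$, Young's inequality finishes the proof.
\end{proof}

\subsection{Vector fields}
Put $p_1=\min\{p,2\}$ and $p_2=\max\{p,2\}$. We consider fields $E(\xi)=b(|\xi|)\xi$ on $\bR^{n\times d}$, where $b\in C^1(0,\infty)$ is positive and
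\begin{equation}\label{class}
p_1-2\le \frac{sb'(s)}{b(s)}\le p_2-2 .
\end{equation}
The main example is $A(\xi)=|\xi|^{p-2}\xi$. We call $E$ \emph{non-degenerate} if it is smooth and $b$ lies between two positive constants. No constant $N$ will depend on these two bounds. By \eqref{class},
\begin{equation}\label{doubling}
\mu^{p_1-1}|E(\xi)|\le|E(\mu\xi)|\le\mu^{p_2-1}|E(\xi)|\qquad(\mu\ge1).
\end{equation}

\begin{lemma}\label{algebra}
Let $W(\xi,\eta)=(E(\xi)-E(\eta))\cdot(\xi-\eta)$.
\begin{enumerate}[(i)]
\item $NW(\xi,\eta)\ge b(|\xi|+|\eta|)|\xi-\eta|^2$. In particular, $NW(\xi,\eta)\ge|\xi||E(\xi)|$ if $|\eta|\le\frac34|\xi|$.
\item $|E(\xi+\eta)-E(\xi)|\le\theta|E(\xi)|+N(\theta)|E(\eta)|$ for every $\theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobian of $E$ is symmetric, with eigenvalues between $(p_1-1)b$ and $(p_2-1)b$. On at least a quarter of the segment from $\eta$ to $\xi$, the modulus is comparable to $|\xi|+|\eta|$. This gives (i). For (ii), use the bound on the Jacobian when $|\eta|$ is at most a small multiple of $|\xi|$, and use \eqref{doubling} otherwise.
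\end{proof}

\section{Main results: solutions and initial traces}\label{sec3}

\subsection{Solutions}
Fix $\nu\in(0,1]$.

\begin{assumption}[$\gamma$]\label{ass}
The function $a$ is measurable and $\nu\le a\le\nu^{-1}$. For a.e. $t$ and every ball $B\subset\bR^d$,
\[
\frac1{|B|}\int_B|a(t,x)-a_B(t)|\rd x\le\gamma,\qquad a_B(t):=\frac1{|B|}\int_Ba(t,x)\rd x.
\]
\end{assumption}

No regularity in time is required.

\begin{definition}
Let $T<\infty$, $u_0\in L_2(\bR^d)$ and $G\in L_{p'}(\bR^d_T)$. An \emph{energy solution} of \eqref{main} is a function $u$ with $Du\in L_p(\bR^d_T)$ such that $\partial_t^\alpha u=\Div(aA(Du)+G)$ and $u(0)=u_0$. For $T=\infty$, all these conditions are imposed on every finite time interval.
\end{definition}

\subsection{Spaces for initial values}
Throughout, $\alpha\in(0,1]$, $1<p\le q<\infty$, and
\[
\ell=\frac q{p-1},\qquad r=q-\frac{p-2}\alpha .
\]
The condition $\alpha q>p-1$ means that $\alpha\ell>1$, or equivalently $\alpha r>1$. When it holds, we put, for $u_0\in L_2$,
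\[
[u_0]^r:=\|u_0\|^r_{\dot B^{1-2/(\alpha r)}_{r,r}}=\sum_{j\in\bZ}4^{-j/\alpha}\|2^j\Delta_ju_0\|_{L_r}^r\in[0,\infty].
\]
Let $\cS_0$ be the set of Schwartz functions whose Fourier transform has compact support away from the origin. Every $u_0\in L_2$ with $[u_0]<\infty$ is a limit of elements of $\cS_0$ in both $\|\cdot\|_{L_2}$ and $[\,\cdot\,]$.

\subsection{Main results}

\begin{theorem}[Gradient estimate]\label{thmCZ}
There is $\gamma_0=\gamma_0(d,n,\alpha,p,q,\nu)>0$ such that the following holds under Assumption \ref{ass} $(\gamma_0)$. Let $T\in(0,\infty]$ and $u_0\in L_2$, and let $G\in L_{p'}$ on finite subintervals of $(0,T)$. Then \eqref{main} has a unique energy solution. If $u_0=0$, then
\begin{equation}\label{CZ}
\int_{\bR^d_T}|Du|^q\le N\int_{\bR^d_T}|G|^{\ell}.
\end{equation}
\end{theorem}

\begin{theorem}[Trace theorem]\label{thmTrace}
Let $\partial_t^\alpha u=\Div H$ and $u(0)=u_0\in L_2$, with $Du\in L_q(\bR^d_\infty)$ and $H\in L_\ell(\bR^d_\infty)$. If $\alpha q>p-1$, then
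\[
[u_0]^r\le N\int_{\bR^d_\infty}\big(|Du|^q+|H|^\ell\big).
\]
If $\alpha q\le p-1$, then $u_0=0$.
\end{theorem}

\begin{theorem}[Optimal initial values]\label{thmIV}
In the setting of Theorem \ref{thmCZ}, assume $\alpha q>p-1$. Then
\begin{equation}\label{IV}
\int_{\bR^d_T}|Du|^q\le N[u_0]^r+N\int_{\bR^d_T}|G|^\ell .
\end{equation}
If $T=\infty$, then
\[
\int_{\bR^d_\infty}\big(|Du|^q+|G|^\ell\big)\simeq[u_0]^r+\int_{\bR^d_\infty}|G|^\ell ,
\]
and one side is finite exactly when the other is.
\end{theorem}

The constants do not depend on $T$, on $\|u_0\|_{L_2}$ or on $\|G\|_{L_{p'}}$. Taking $G=0$ gives \eqref{special}.

\begin{corollary}\label{corH}
In the setting of Theorem \ref{thmIV}, suppose that the right side of \eqref{IV} is finite and that $r>d+2/\alpha$. Then $u$ is H\"older continuous in $(t,x)$ up to $t=0$. Its exponent in $x$ is $1-(d+2/\alpha)/r$.
\end{corollary}

\begin{remark}
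(i) If $\alpha q<p-1$ and $T<\infty$, the initial value can be moved into the source, as observed for $p=2$ in \cite{KW}. Indeed, $u_0=\Div g$ with $g\in L_{p'}\cap L_\ell$ has the same effect as adding $t^{-\alpha}g/\Gamma(1-\alpha)$ to $G$. Then \eqref{CZ} applies.

(ii) The estimates are global, and they use the whole past of the solution. So they do not conflict with the failure of local regularity for small $p$. We do not treat domains with boundary, weights, or coefficients whose oscillation is small only on small balls.
\end{remark}

\section{Proof of the gradient estimate}\label{sec4}

In this section $T<\infty$. This loses nothing, since the constants do not depend on $T$.

\subsection{The non-degenerate system}
Let $E$ be non-degenerate, let $\nu\le a\le\nu^{-1}$, and consider
\begin{equation}\label{reg}
\partial_t^\alpha u=\Div\big(aE(Du)+G\big),\qquad u(0)=u_0 .
\end{equation}
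We call the data \emph{regular} if $u_0=0$, the functions $Da$, $G$ and $DG$ are bounded, and $G$ vanishes for large $|x|$.

Let $\psi\ge0$ be a nondecreasing, Lipschitz, piecewise $C^1$ function on $[0,\infty)$ that is constant for large arguments. Put $\Phi(\xi)=\int_0^{|\xi|}s\psi(s)\rd s$. Then $\Phi$ is convex, and $\Phi'(\xi)=\psi(|\xi|)\xi$ is Lipschitz.

\begin{lemma}\label{lemreg}
For $u_0\in W^1_2$ and $G\in L_2$, problem \eqref{reg} has a unique solution with $u,Du\in L_2(\bR^d_T)$, and $Du$ depends continuously on $G$ in $L_2$. For regular data, $w=Du$ satisfies $Dw\in L_2$, and $w\in L_\infty(0,T;L_s)$ for all $s\in[2,\infty)$. Moreover, for bounded Lipschitz $\zeta(x)$,
\begin{multline}\label{uhl}
\partial_t^\alpha\int\Phi(w)\zeta^2+\frac1N\int b\,\psi'\,|w|\,\big|D|w|\big|^2\zeta^2
\le N\int b\,\psi\,|w|^2|D\zeta|^2\\
+N\int(\psi+|w|\psi')\big(b|w|^2|Da|^2+b^{-1}|DG|^2\big)\zeta^2 .
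\end{multline}
Here the integrals are over $\bR^d$, and $b,\psi,\psi'$ are evaluated at $|w|$.
\end{lemma}

\begin{proof}
For $K>0$ and $F\in L_2$, the linear problem $\partial_t^\alpha v=\Div(KDv+F)$, $v(0)=0$, can be solved with $v,Dv\in L_2$ by the Fourier--Laplace transform. Lemma \ref{energy} with exponent $2$ gives $K\|Dv\|_{L_2}\le\|F\|_{L_2}$. For large $K$, the map $\xi\mapsto aE(\xi+Du_0)-K\xi$ has Lipschitz constant at most a fixed number smaller than $K$. The contraction principle therefore gives $u-u_0$. Uniqueness and continuous dependence follow from Lemma \ref{energy}.

Let the data be regular. Lemma \ref{energy}, applied to difference quotients in $x$, gives $Dw\in L_2$. Write $w_k^\beta=D_ku^\beta$, and sum over repeated indices. The function $w_k$ satisfies $\partial_t^\alpha w_k=\Div D_k(aE(w)+G)$, so Lemma \ref{chain} applies to $w$. Since $D_kw_i=D_iw_k$,
\begin{align*}
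D_k\big(E_i^\beta(w)\big)D_i\big(\psi w_k^\beta\big)
={}&\psi\Big(b|Dw|^2+b'|w|\big|D|w|\big|^2\Big)\\
&+\psi'\Big(b|w|\big|D|w|\big|^2+b'\sum_\beta\big(w^\beta\cdot D|w|\big)^2\Big)\\
\ge{}&(p_1-1)\,b\Big(\psi|Dw|^2+\psi'|w|\big|D|w|\big|^2\Big).
\end{align*}
The terms containing $D\zeta$, $Da$ or $DG$ are handled by Young's inequality and the bound $|D(E(w))|\le Nb|Dw|$. This proves \eqref{uhl}.

Finally, take $\zeta=1$ and $\psi(t)=\min\{t,M\}^{s-2}$, where $s=2$ or $s\ge3$. Then
\[
|w|\psi'\le s\psi,\qquad \psi|w|^2\le s\Phi(w),\qquad \psi|DG|^2\le\psi|w|^2+|DG|^s .
\]
So $y=\int\Phi(w)\rd x$ satisfies $y\le CI^\alpha(1+y)$, where $C$ depends on $E$, $s$ and the data but not on $M$. Iterating this inequality bounds $y$ independently of $M$. Let $M\to\infty$, and interpolate for $2<s<3$.
\end{proof}

\subsection{A level set estimate}
Let $C_R(t,x)=(t-R^{2/\alpha},t+R^{2/\alpha})\times B_R(x)$. These are the balls of the metric $\max\{|t-t'|^{\alpha/2},|x-x'|\}$. The strong maximal function $\cM f(X)$ is the supremum of the averages of $|f|$ over all sets $J\times B$ containing $X$, where $J$ is an open interval and $B$ is an open ball. It is dominated by a composition of two Hardy--Littlewood maximal operators, so it is bounded on $L_s$ for $s>1$. Inside $\cM$ and in level sets, functions are set to zero outside the time interval of the problem. Put
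\[
m=\frac3{p_1-1},\qquad\kappa=1+\frac{\alpha}{1+\alpha(d+1)}\in(1,2).
\]

\begin{lemma}\label{key}
For each $\varepsilon\in(0,1)$ there is $\delta=\delta(\varepsilon,d,n,\alpha,p,\nu)>0$ with the following property. Let $E$ be non-degenerate with $b(1)=1$, let $u$ solve \eqref{reg} with regular data, and let Assumption \ref{ass} $(\delta)$ hold. Put $h=|E(Du)|^m1_{|Du|>1}$. Suppose that the closure of a cylinder $C=C_R(t,x)$ contains a point $X_*$ with
\[
\cM h(X_*)\le\varepsilon,\qquad\cM(|G|^m)(X_*)\le\delta^m .
\]
Then
\[
|C\cap\{|Du|>4\}|\le N\varepsilon^\kappa|C| .
\]
\end{lemma}

\begin{proof}
Translations and the scaling $u\mapsto R^{-1}u(R^{2/\alpha}t,Rx)$ preserve the hypotheses, so we may assume $C=(-1,1)\times B_1$. We extend $a$ by $1$ to times before the initial time. Let $t_1$ be the minimum of $1$ and the final time. We may assume $t_1>-1$. By \eqref{doubling},
\begin{equation}\label{powers}
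|\xi|^{p_1}\le|\xi||E(\xi)|\le|E(\xi)|^m\quad\text{and}\quad|\xi|^2\le|E(\xi)|^m\qquad\text{for }|\xi|\ge1 .
\end{equation}

\emph{Step 1: choice of a starting time.}
Let $y_0(t)=\int_{B_3}h\rd x$. The bound at $X_*$ gives $\int_{-3s}^2y_0\le Ns\varepsilon$ for all $s\ge1$. We use this directly for $s\ge1$. For $s<1$ we use the weak type $(1,1)$ inequality for $y_01_{(-3,-1)}$. Together they provide $t_0\in(-2,-1)$ such that
\begin{equation}\label{past}
\sup_{s>0}\frac1s\int_{t_0-s}^{t_0}y_0\le N\varepsilon .
\end{equation}
Put $\Pi=(t_0,t_1)\times B_3$. Then $\int_\Pi h\le N\varepsilon$.

\emph{Step 2: comparison.}
Take $\zeta_0\in C_0^\infty(B_3)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $B_2$. Put $\chi=1_{t>t_0}\zeta_0$ and $\bar a(t)=a_{B_3}(t)$. Let $v$ solve \eqref{reg} with the regular data
\[
\tilde a=a+\chi(\bar a-a),\qquad\tilde G=(1-\chi)G .
\]
By uniqueness, $v=u$ for $t<t_0$. Write $W=W(Du,Dv)$ and $\mathcal W=\int_{\{t<t_1\}}W<\infty$. Lemma \ref{energy} for $u-v$ gives
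\begin{equation}\label{comp}
\nu\mathcal W\le\int_\Pi F\,|Du-Dv|,\qquad F:=|G|+|a-\bar a||E(Du)| .
\end{equation}
We have $\|G\|_{L_m(\Pi)}\le N\delta$ and $\|E(Du)\|_{L_m(\Pi)}\le N$. Since $m>p_1'$, H\"older's inequality and Assumption \ref{ass} give, for $\delta\le1$,
\[
\|F\|_{L_{p_1'}(\Pi)}\le N\delta^{1/p_1'-1/m}.
\]
Next we claim that
\begin{equation}\label{transfer}
|Dv||E(Dv)|1_{|Dv|>2}\le N(h+W).
\end{equation}
Where $|Du|\ge|Dv|/2$, this follows from \eqref{doubling} and \eqref{powers}. Elsewhere it follows from Lemma \ref{algebra}(i).

By \eqref{powers} and \eqref{transfer}, $|Du-Dv|^{p_1}\le N(1+h+W)$. Hence \eqref{comp} yields $\mathcal W\le N\delta^{1/p_1'-1/m}(1+\mathcal W)$. We fix $\delta$ so small that
\begin{equation}\label{small}
\mathcal W\le\varepsilon^2 .
\end{equation}

\emph{Step 3: one De Giorgi step.}
Let $w=Dv$ and $\psi(s)=\min\{(s-2)_+,1\}$. Take $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put
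\[
y=\int\Phi(w)\zeta^2\rd x,\qquad z=\zeta\psi(|w|).
\]
On $(t_0,t_1)\times B_2$ we have $D\tilde a=0$ and $\tilde G=0$. Also $b\simeq1$ on $[2,3]$. So \eqref{uhl} gives, on $(t_0,t_1)$,
\[
\partial_t^\alpha y+\frac1N\int|Dz|^2\rd x\le N\int_{B_2}|w||E(w)|1_{|w|>2}\rd x .
\]
By \eqref{transfer} and \eqref{small}, the time integral of the right side is at most $N\varepsilon$. For $t<t_0$ we have $w=Du$, so $y\le y_0$ by \eqref{powers}. The function $y$ is bounded by Lemma \ref{lemreg}. If $\alpha=1$, it is continuous by Lemma \ref{chain}. Thus Lemma \ref{scalar} and \eqref{past} give
\[
\|y\|_{L_{1+\alpha}(t_0,t_1)}+\int_{t_0}^{t_1}\!\!\int|Dz|^2\le N\varepsilon .
\]

Let $\mu(t)$ be the measure of $\{x\in B_1:|w(t,x)|\ge3\}$. On this set $z=1$ and $\Phi(w)\ge1$. Hence $\mu\le y$. The Sobolev embedding of $\mathring W^1_2(B_2)$ in $L_{2(d+1)/d}$ gives $\mu^{d/(d+1)}\le N\int|Dz|^2\rd x$. Therefore
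\[
\int_{t_0}^{t_1}\mu^{1+\alpha}\le N\varepsilon^{1+\alpha},\qquad\int_{t_0}^{t_1}\mu^{d/(d+1)}\le N\varepsilon .
\]
For $\theta=1/(1+\alpha(d+1))$ we have $1=\theta(1+\alpha)+(1-\theta)d/(d+1)$. By H\"older's inequality,
\[
\int_{t_0}^{t_1}\mu\le N\varepsilon^{1+\alpha\theta}=N\varepsilon^\kappa .
\]

Finally, $NW\ge1$ on $\{|Du|>4,\ |Dv|<3\}$ by Lemma \ref{algebra}(i). By \eqref{small}, the part of this set in $C$ has measure at most $N\varepsilon^2$. The lemma follows.
\end{proof}

Fix a number $\ell_1>\max\{\ell,2mp_2\}$.

\begin{proposition}\label{apriori}
There is $\gamma_0>0$, independent of $E$ and $T$, with the following property. Suppose that $E$ is non-degenerate, Assumption \ref{ass} $(\gamma_0)$ holds, and $Da$ is bounded. If $G\in L_2\cap L_{\ell_1}$ and $u_0\in\cS$, then the solution of \eqref{reg} satisfies
\begin{equation}\label{ap}
\|E(Du)\|_{L_{\ell_1}(\bR^d_T)}\le N\|G\|_{L_{\ell_1}(\bR^d_T)}+N\|E(Du_0)\|_{L_{\ell_1}(\bR^d_T)} .
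\end{equation}
\end{proposition}

\begin{proof}
First let the data be regular. Then $f=|E(Du)|$ belongs to $L_s$ for all $s\in[2,\infty)$. Let $\varepsilon\in(0,1)$, take $\delta$ from Lemma \ref{key}, and suppose that Assumption \ref{ass} $(\delta)$ holds.

Assume for the moment that $b(1)=1$. The set
\[
\mathcal O=\{\cM h>\varepsilon\}\cup\{\cM(|G|^m)>\delta^m\}
\]
is open and has finite measure. It contains $\{|Du|>4\}$ up to a null set, because $h\ge1$ there. For $X\in\mathcal O$, let $R(X)$ be the distance from $X$ to the complement of $\mathcal O$. These radii are bounded. The Vitali lemma gives points $X_i$ such that the cylinders $C_{R(X_i)/5}(X_i)\subset\mathcal O$ are disjoint and the cylinders $C_{R(X_i)}(X_i)$ cover $\mathcal O$. Lemma \ref{key} applies to each of the latter. Summing, we obtain
\begin{equation}\label{cover}
|\{|Du|>4\}|\le N\varepsilon^\kappa|\mathcal O| .
\end{equation}

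For general $b$ and any $\lambda>0$, put $\Lambda=\lambda b(\lambda)$. The function $\lambda^{-1}u(b(\lambda)^{-1/\alpha}t,x)$ solves a problem of the same type. In it, $b$ is replaced by $b(\lambda\,\cdot)/b(\lambda)$, $G$ is replaced by $G/\Lambda$, and time is dilated. Dilations in time preserve Assumption \ref{ass} and commute with $\cM$. So we may apply \eqref{cover} to this function and scale back.

Let $\rho=(1+\kappa)/2$. Using \eqref{doubling} and the boundedness of $\cM$ on $L_\rho$, we get, for every $\Lambda>0$,
\[
|\{f>4^{p_2-1}\Lambda\}|\le N\varepsilon^{\kappa-\rho}\Lambda^{-m\rho}\int_{\{f>\Lambda\}}f^{m\rho}
+N|\{\cM(|G|^m)>\delta^m\Lambda^m\}| .
\]
Multiply by $\Lambda^{\ell_1-1}$ and integrate in $\Lambda$. Since $\ell_1>m\rho$,
\[
\int f^{\ell_1}\le N\varepsilon^{\kappa-\rho}\int f^{\ell_1}+N\delta^{-\ell_1}\int|G|^{\ell_1}.
\]
Choose $\varepsilon$ so that $N\varepsilon^{\kappa-\rho}\le1/2$, and put $\gamma_0=\delta$. This proves \eqref{ap} for regular data. Approximation and Fatou's lemma extend it to $u_0=0$ and $G\in L_2\cap L_{\ell_1}$.

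For $u_0\in\cS$, the function $v=u-u_0$ solves \eqref{reg} with zero initial value and source
\[
G+a\big(E(Dv+Du_0)-E(Dv)\big).
\]
This source lies in $L_2\cap L_{\ell_1}$, since $E$ is Lipschitz. Hence $E(Dv)\in L_{\ell_1}$ by the case already proved. Lemma \ref{algebra}(ii) with small $\theta$ now gives \eqref{ap}.
\end{proof}

\subsection{Proof of Theorem \ref{thmCZ}}
Take $\gamma_0$ from Proposition \ref{apriori}. From now on $W$ refers to the field $A$.

\emph{Step 1: stability.}
Let $u,\tilde u$ be energy solutions with data $(u_0,G)$ and $(\tilde u_0,\tilde G)$. By Lemma \ref{energy},
\begin{equation}\label{stab}
\nu\int_{\bR^d_T}W(Du,D\tilde u)\le\int_{\bR^d_T}|G-\tilde G||Du-D\tilde u|+NT^{1-\alpha}\|u_0-\tilde u_0\|_{L_2}^2 .
\end{equation}
Taking $\tilde u=0$ bounds $Du$ in $L_p$ and proves \eqref{CZ} for $q=p$. By Lemma \ref{algebra}(i), and H\"older's inequality if $p<2$, \eqref{stab} also gives uniqueness. It shows in the same way that data converging in $L_2\times L_{p'}$ produce gradients that are Cauchy in $L_p$. The limit is then the gradient of an energy solution.

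\emph{Step 2: existence and the exponent $\ell_1$.}
Let $u_0\in\cS$ and $G\in C_0^\infty(\bR^d_T)$. For $k\ge1$ put
\[
b_k(s)=\Big(\frac{1+k^2s^2}{k^2+s^2}\Big)^{(p-2)/2},\qquad E_k(\xi)=b_k(|\xi|)\xi .
\]
These fields are non-degenerate, satisfy \eqref{class} and $b_k(1)=1$, and converge to $A$ locally uniformly. Let $a_k$ be the mollification of $a$ in $x$ at scale $1/k$. It satisfies Assumption \ref{ass} $(\gamma_0)$. Let $u_k$ solve \eqref{reg} with $E_k$ and $a_k$, and put $H_k=a_kE_k(Du_k)+G$.

By \eqref{ap}, $E_k(Du_k)$ is bounded in $L_{\ell_1}$. By \eqref{doubling} and the choice of $\ell_1$, both $Du_k$ and $A(Du_k)$ are bounded in $L_3(K)$ for every set $K=(0,T)\times B_R$. It follows that
\begin{equation}\label{error}
a_kE_k(Du_k)-aA(Du_k)\to0\quad\text{in }L_2(K),
\end{equation}
because this sequence is bounded in $L_3(K)$ and tends to zero in measure.

The sequence $u_k$ is precompact in $L_2(K)$. Indeed, mollification in $x$ at scale $\eta$ changes $u_k$ by $O(\eta)$ in $L_2(K)$, uniformly in $k$. For fixed $\eta$, the mollifications of $u_k=u_0+\Div I^\alpha H_k$ are precompact, since $I^\alpha$ is compact on $L_2(0,T)$. We pass to a subsequence that converges in every $L_2(K)$.

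For $\zeta\in C_0^\infty(\bR^d)$, Lemma \ref{chain} with $\Phi=|\cdot|^2/2$ gives
\[
\int_{\bR^d_T}(H_k-H_l)\cdot D\big(\zeta^2(u_k-u_l)\big)\le0 .
\]
Together with \eqref{error}, this shows that $\int\zeta^2W(Du_k,Du_l)\to0$ as $k,l\to\infty$. So $Du_k$ converges locally in measure, and along a further subsequence almost everywhere. The limit $u$ of $u_k$ therefore satisfies $\partial_t^\alpha u=\Div(aA(Du)+G)$, $u(0)=u_0$.

By Lemma \ref{energy}, $\int E_k(Du_k)\cdot Du_k$ is bounded. Fatou's lemma gives $Du\in L_p$, so $u$ is an energy solution. It also gives
\begin{equation}\label{finite}
A(Du)\in L_{p'}\cap L_{\ell_1}\qquad\text{when }u_0\in\cS,\ G\in C_0^\infty .
\end{equation}
Step 1 now yields existence for all data. From \eqref{ap}, approximation and Fatou's lemma, we also obtain
\begin{equation}\label{top}
\int|A(Du)|^{\ell_1}\le N\int|G|^{\ell_1}\qquad\text{when }u_0=0,\ G\in L_{p'}\cap L_{\ell_1}.
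\end{equation}

\emph{Step 3: interpolation.}
Let $u_0=0$ and $q>p$, so that $p'<\ell<\ell_1$. For $\Lambda>0$, let $v$ be the energy solution with zero initial value and source $G1_{|G|\le\Lambda}$. Write $W=W(Du,Dv)$ and
\[
S(\Lambda)=\Lambda^{-p'}\int_{\{|G|>\Lambda\}}|G|^{p'}+\Lambda^{-\ell_1}\int_{\{|G|\le\Lambda\}}|G|^{\ell_1}.
\]
By \eqref{top}, $\Lambda^{-\ell_1}\int|A(Dv)|^{\ell_1}\le NS(\Lambda)$.

Lemma \ref{algebra}(i) implies $|Du-Dv|^p\le N(|Dv|^p+W)$. So \eqref{stab} and Young's inequality give
\[
\int W\le N\int_{\{|G|>\Lambda\}}\big(|G|^{p'}+|A(Dv)|^{p'}\big).
\]
On $\{|G|>\Lambda\}$ we have $|A(Dv)|^{p'}\le|G|^{p'}+\Lambda^{p'-\ell_1}|A(Dv)|^{\ell_1}$. Hence $\Lambda^{-p'}\int W\le NS(\Lambda)$.

At a point where $|A(Du)|>2^{p-1}\Lambda$, either $|A(Dv)|>\Lambda$ or $|Dv|\le|Du|/2$. In the second case $NW\ge\Lambda^{p'}$. Therefore
\[
|\{|A(Du)|>2^{p-1}\Lambda\}|\le NS(\Lambda).
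\]
Multiplying by $\Lambda^{\ell-1}$ and integrating in $\Lambda$ proves \eqref{CZ}. \qed

\section{Proof of the trace and extension theorems}\label{sec5}

The idea is to give each Littlewood--Paley piece of $u_0$ a lifetime that depends on its size. Put
\[
f_j(x)=2^j\Delta_ju_0(x),\qquad\tau_j(x)=\big(4^{-j}|f_j(x)|^{2-p}\big)^{1/\alpha}.
\]
At each $x$, indices with $f_j(x)=0$ are omitted. For $k\in\bZ$ let
\[
J_k(x)=\{j:2^k\le\tau_j(x)<2^{k+1}\},\qquad F_k(x)=\sup_{j\in J_k(x)}|f_j(x)| ,
\]
with $F_k=0$ if $J_k$ is empty. For every $\sigma>0$,
\begin{equation}\label{lacunary}
\sum_{j\in J_k}|f_j|^\sigma\le N(\sigma)F_k^\sigma .
\end{equation}
Indeed, if $p=2$, then $J_k$ has at most one element. If $p\ne2$, then on $J_k$ the numbers $|f_j|$ are comparable to the geometric sequence $(4^j2^{k\alpha})^{1/(2-p)}$. Since $|f_j|^q\tau_j=4^{-j/\alpha}|f_j|^r$, it follows that
\begin{equation}\label{besov}
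[u_0]^r\simeq\int_{\bR^d}\sum_k2^kF_k^q\rd x .
\end{equation}

\subsection{Proof of Theorem \ref{thmTrace}}
Let $M$ be the Hardy--Littlewood maximal operator in $x$. Put
\[
U=M|Du|,\qquad Z=t^{-\alpha}I^\alpha M|H| .
\]
We have $t^{-\alpha}I^\alpha g(t)=\Gamma(\alpha)^{-1}\int_0^1(1-s)^{\alpha-1}g(st)\rd s$. Minkowski's inequality shows that this operator is bounded on $L_\ell(0,\infty)$; compare \cite[Lemma 2.1]{KW}. Hence
\begin{equation}\label{UZ}
\int_{\bR^d_\infty}(U^q+Z^\ell)\le N\int_{\bR^d_\infty}\big(|Du|^q+|H|^\ell\big).
\end{equation}
Apply $2^j\Delta_j$ to $u_0=u-\Div I^\alpha H$. For a.e. $(t,x)$ and all $j$, we get
\begin{equation}\label{pointwise}
|f_j(x)|\le NU(t,x)+N4^jt^\alpha Z(t,x).
\end{equation}
If $t\le\tau_j$, then $4^jt^\alpha\le|f_j|^{2-p}$, and \eqref{pointwise} implies $|f_j|^q\le N(U^q+Z^\ell)$. Consequently,
\[
2^kF_k^q\le N\int_{2^{k-1}}^{2^k}(U^q+Z^\ell)\rd t .
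\]
Sum over $k$, integrate in $x$, and use \eqref{besov} and \eqref{UZ}. This proves the first assertion.

Now let $\alpha\ell\le1$. For a.e. $x$ we have $U(\cdot,x)\in L_q(0,\infty)$ and $Z(\cdot,x)\in L_\ell(0,\infty)$. Suppose that $f_j(x)\ne0$ at such a point. Then \eqref{pointwise} gives $Z(t,x)\ge ct^{-\alpha}$, for some $c>0$, outside a set of times of finite measure. This contradicts $Z(\cdot,x)\in L_\ell$. So every $f_j$ vanishes, and $u_0=0$. \qed

\subsection{Extension}

\begin{proposition}\label{ext}
Let $\alpha q>p-1$ and $u_0\in\cS_0$. There are $\bar u$ and $\bar H$ with $\partial_t^\alpha\bar u=\Div\bar H$, $\bar u(0)=u_0$, and
\[
\int_{\bR^d_\infty}\big(|D\bar u|^q+|\bar H|^\ell\big)\le N[u_0]^r .
\]
Moreover, $D\bar u\in L_p(\bR^d_T)$ and $\bar H\in L_{p'}(\bR^d_T)$ for every finite $T$.
\end{proposition}

\begin{proof}
Let $\chi(t)=(1-t)_+$ and $\chi_\alpha=-I^{1-\alpha}1_{(0,1)}$. Then $\chi=1+I^\alpha\chi_\alpha$ and $|\chi_\alpha(t)|\le N\min\{1,t^{-\alpha}\}$. With $\tilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, define the finite sums
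\[
\bar u=\sum_j2^{-j}\tilde\Delta_j\big[\chi(t/\tau_j)f_j\big],\qquad
\bar H=\sum_j2^jD\Delta^{-1}\tilde\Delta_j\big[\chi_\alpha(t/\tau_j)|f_j|^{p-2}f_j\big].
\]
Since $\tau_j^{-\alpha}=4^j|f_j|^{p-2}$, we have $\bar u=u_0+\Div I^\alpha\bar H$. The last assertion holds because $f_j\in L_p$ and $\chi,\chi_\alpha$ are bounded.

The operators $2^{-j}D\tilde\Delta_j$ and $2^jD\Delta^{-1}\tilde\Delta_j$ are dyadic dilates of smooth multipliers supported in an annulus. Let $t\in[2^i,2^{i+1})$. The Littlewood--Paley inequality, the embedding of sequence spaces $l_1\subset l_2$, and \eqref{lacunary} give
\begin{align*}
\|D\bar u(t)\|_{L_q}&\le N\Big\|\sum_{k\ge i}F_k\Big\|_{L_q},\\
\|\bar H(t)\|_{L_\ell}&\le N\Big\|\sum_k\min\{1,2^{-\alpha(i-k)}\}F_k^{p-1}\Big\|_{L_\ell}.
\end{align*}
The sequences $2^{i/q}1_{i\le0}$ and $2^{i/\ell}\min\{1,2^{-\alpha i}\}$ are summable over $i\in\bZ$, the second because $\alpha\ell>1$. Young's inequality on $\bZ$, applied for each $x$, therefore gives
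\[
\int_{\bR^d_\infty}\big(|D\bar u|^q+|\bar H|^\ell\big)\le N\int_{\bR^d}\sum_k2^kF_k^q\rd x .
\]
The estimate follows from \eqref{besov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIV}]
To prove \eqref{IV}, we may assume that $T<\infty$ and that the right side is finite. By \eqref{stab}, approximation and Fatou's lemma, we may also assume that $u_0\in\cS_0$ and $G\in C_0^\infty$. Then $A(Du)\in L_\ell$ by \eqref{finite}.

Take $\bar u$ and $\bar H$ from Proposition \ref{ext}. The function $v=u-\bar u$ has $A(Dv)\in L_\ell$. It is the energy solution with zero initial value and source
\[
G-\bar H+a\big(A(Dv+D\bar u)-A(Dv)\big)\in L_{p'}.
\]
By \eqref{CZ} and Lemma \ref{algebra}(ii),
\[
\|A(Dv)\|_{L_\ell}\le N\theta\|A(Dv)\|_{L_\ell}+N(\theta)\big(\|G\|_{L_\ell}+\|\bar H\|_{L_\ell}+\|A(D\bar u)\|_{L_\ell}\big).
\]
Taking $\theta$ small and using Proposition \ref{ext} proves \eqref{IV}. For $T=\infty$, the reverse inequality is Theorem \ref{thmTrace} with $H=aA(Du)+G$.
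\end{proof}

\begin{proof}[Proof of Corollary \ref{corH}]
Extending $G$ by zero and $a$ by $1$, we may assume $T=\infty$. By \eqref{IV}, $Du\in L_q$ and $H=aA(Du)+G\in L_\ell$. Below, $C$ may depend on these two norms.

Since $\alpha\ell>1$, H\"older's inequality shows that $t\mapsto I^\alpha H(t)\in L_\ell(\bR^d)$ is H\"older continuous with exponent $\alpha-1/\ell$ and vanishes at $t=0$. Bernstein's inequality then gives
\begin{equation}\label{time}
\|\Delta_j(u(t)-u(t'))\|_{L_\infty}\le C2^{j(1+d/\ell)}|t-t'|^{\alpha-1/\ell}.
\end{equation}
Averaging over $t'\in(t,t+\tau)$, we get
\[
\|\Delta_ju(t)\|_{L_\infty}\le C2^{-j(1-d/q)}\tau^{-1/q}+C2^{j(1+d/\ell)}\tau^{\alpha-1/\ell}.
\]
Choose $\tau$ so that the two terms are equal. Then $\|\Delta_ju(t)\|_{L_\infty}\le C2^{-j\sigma}$, where $\sigma=1-(d+2/\alpha)/r\in(0,1)$. This is H\"older continuity in $x$, uniformly in $t$. Using \eqref{time} for low frequencies and this bound for high frequencies gives H\"older continuity in $t$.
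\end{proof}

\end{document}
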